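\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Qr}{Q^{\mathrm{rev}}}
\newcommand{\Qk}{Q^{\mathrm{Kre}}}
\DeclareMathOperator{\Diag}{Diag}

\title{Kreweras and reverse Kreweras walks with interacting boundaries: a short solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give a lattice path in the quarter plane a weight $a$, $b$ or $c$ for each visit to the $x$-axis, the $y$-axis or the origin. Beaton, Owczarek and Xu showed, by a long computer-assisted calculation, that the generating function is then algebraic for reverse Kreweras steps and D-finite for Kreweras steps.

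We give a short proof of both theorems, valid for all values of the weights. An explicit change of variables turns the kernel curve into a hyperbola $XY=\sigma$. In these variables a single linear form removes both unknown boundary series from the functional equation, and this solves the two models together. The longest calculation is a polynomial identity of degree six.

\medskip
\noindent\textbf{Keywords:} lattice paths; interacting boundaries; kernel method; algebraic series; D-finite series; diagonals
\end{abstract}

\section{Introduction}\label{sec:intro}

Kreweras walks are paths in the quarter plane with steps $\{\nearrow,\leftarrow,\downarrow\}$, and reverse Kreweras walks use the opposite steps $\{\swarrow,\rightarrow,\uparrow\}$. Both families have algebraic generating functions~\cite{Gessel,BM,BMM}. In statistical mechanics one also wants the walls to attract or repel the path, which is done by weighting its contacts with the axes. Beaton, Owczarek and Rechnitzer~\cite{BOR} began the systematic study of such weights for quarter-plane models with a finite group, and Bonnet~\cite{Bonnet} has recently treated the models of genus zero.

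The two Kreweras models with general weights were solved by Beaton, Owczarek and Xu~\cite{BOX}. They found that the reverse model is algebraic and that the forward model is D-finite. Bostan, Kauers and Verron~\cite{BKV} then showed that the forward model is not algebraic in general. The proof in~\cite{BOX} treats each model by a full-orbit sum, a half-orbit sum and a canonical factorisation. It ends with linear systems in three and four unknowns, whose determinants are shown by computer to be non-zero, and some values of the weights need separate arguments.

Here we prove the two theorems of~\cite{BOX} without orbit sums, determinants or computer algebra. We use one functional equation, for reverse Kreweras walks with an arbitrary starting point, and we reduce it to one linear equation in one unknown. The solution, formula~\eqref{eq:R0} below, counts the walks from $(i,j)$ to the origin. Taking $(i,j)=(0,0)$ leads to the first theorem. Summing over $(i,j)$ and reading the walks backwards gives the second.

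Several ingredients come from earlier work. The closest is that of Xu~\cite{Xu}, who brings the conformal gluing functions of the analytic method~\cite{FIM,Raschel} into the kernel method, and who observes that algebraicity of the interacting reverse model follows from the decoupling of $xy$ and $1/(xy)$. Our series $\xi$ is a formal gluing function in this spirit. Decoupling, and the invariant that we call $J$, are taken from Bernardi, Bousquet-M\'elou and Raschel~\cite{BBMR}. Making the three step weights add up to $1$ goes back to Gessel's probabilistic method~\cite{Gessel}. The multiplier $N$, the quadratic $P_\alpha$ and the reversal of excursions all occur in~\cite{BOX}. Our contribution is the direct verification in Lemma~\ref{lem:coord} and the linear form $\Lambda$, which handles both boundaries and all starting points at once.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the theorems. They are proved in Sections~\ref{sec:rev} and~\ref{sec:kre}. Section~\ref{sec:disc}, which the proofs do not use, records two further consequences of the formula.

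\section{The model}\label{sec:model}

\subsection{Definitions and notation}

All walks stay in $\{0,1,2,\dots\}^2$. A vertex has weight $c$ if it is the origin, $a$ if it is any other point of the $x$-axis, $b$ if it is any other point of the $y$-axis, and $1$ otherwise. A walk of length $n$ from the origin to $(k,l)$ is counted by $t^nx^ky^l$ times the product of the weights of its vertices, the first vertex excepted. Summing over reverse Kreweras walks and over Kreweras walks gives the series
\[
\Qr(t;x,y),\ \Qk(t;x,y)\in\mathbb{Z}[a,b,c,x,y][[t]].
\]
Until Section~\ref{sec:special} the weights are indeterminates, and we put
\[
\KK=\mathbb{Q}(a,b,c),\qquad \alpha=1-\frac1a,\qquad \beta=1-\frac1b,\qquad \gamma=1-\frac1c .
\]

A power series over $\KK$ is \emph{algebraic} if it is algebraic over the field of rational functions in its variables. It is \emph{D-finite} if its partial derivatives span a finite-dimensional space over that field. Equivalently, it satisfies a non-trivial linear differential equation with polynomial coefficients in each variable separately. We quote only the following general closure properties.
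\begin{itemize}
\item[(C1)] Algebraic series are closed under field operations, and under substitution of algebraic series without constant term.
\item[(C2)] Algebraic series are D-finite. D-finite series are closed under products, and under substitution of algebraic series without constant term~\cite{Lip89}.
\item[(C3)] If $\sum_{m,n}h_{m,n}(p,q)X^mY^n$ is D-finite in $X,Y,p,q$, then its diagonal $\sum_n h_{n,n}(p,q)\sigma^n$ is D-finite in $\sigma,p,q$~\cite{Lip88}.
\end{itemize}

\subsection{The functional equation}

Fix $i,j\geq0$. Let $R=R^{i,j}$ count the reverse Kreweras walks that start at $(i,j)$, where $x$ and $y$ mark the endpoint, $s$ marks the number of $\swarrow$ steps, and \emph{every} vertex is weighted, including the first. A walk from $(i,j)$ to $(k,l)$ with $m$ steps $\swarrow$ has length
\begin{equation}\label{eq:length}
3m+k+l-i-j ,
\end{equation}
so $R$ is a well-defined element of $\KK[[x,y,s]]$. We split it according to whether the walk ends at the origin, elsewhere on one of the axes, or in the interior:
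\[
R=R_0+xR_1(x)+yR_2(y)+xyR_3(x,y).
\]
The dependence on $s$ is usually left implicit. Throughout the paper,
\[
z=1-x-y .
\]

\begin{lemma}\label{lem:fe}
We have
\begin{equation}\label{eq:fe}
(xyz-s)R_3(x,y)=x^iy^j+(\gamma-z)R_0+(\alpha-z)xR_1(x)+(\beta-z)yR_2(y).
\end{equation}
\end{lemma}

\begin{proof}
A walk is either the single vertex $(i,j)$, or any walk followed by $\rightarrow$ or $\uparrow$, or a walk ending in the interior followed by $\swarrow$. Omitting the weight of the last vertex, we get
\[
\frac{R_0}{c}+\frac{xR_1}{a}+\frac{yR_2}{b}+xyR_3=x^iy^j+(x+y)R+sR_3 .
\]
Collecting terms gives~\eqref{eq:fe}.
\end{proof}

Both of our generating functions can be read from $R$. Indeed, a Kreweras walk from the origin to $(i,j)$, read backwards, is a reverse Kreweras walk from $(i,j)$ to the origin through the same vertices. So~\eqref{eq:length} gives
\begin{align}
c\,\Qr(t;x,y)&=R^{0,0}(tx,ty)\big|_{s=t^3},\label{eq:toRev}\\
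c\,\Qk(t;tp,tq)&=\sum_{i,j\geq0}R_0^{i,j}\,p^iq^j\Big|_{s=t^3}.\label{eq:toKre}
\end{align}

\section{Main results}\label{sec:main}

We prove the following three statements of~\cite{BOX}. In each of them, $a,b,c$ may be indeterminates or arbitrary complex numbers.

\begin{theorem}\label{thm:rev}
The series $\Qr(t;x,y)$ is algebraic.
\end{theorem}

\begin{corollary}\label{cor:exc}
The series $\Qk(t;0,0)$ is algebraic.
\end{corollary}

\begin{proof}
By~\eqref{eq:toRev} and~\eqref{eq:toKre} it equals $\Qr(t;0,0)$.
\end{proof}

\begin{theorem}\label{thm:kre}
The series $\Qk(t;x,y)$ is D-finite.
\end{theorem}

\section{Reverse Kreweras walks}\label{sec:rev}

The left side of~\eqref{eq:fe} vanishes under the substitution $s=xyz$. This substitution maps $\KK[[x,y,s]]$ to $\KK[[x,y]]$, and we say that an identity holds \emph{on the curve} if it holds after the substitution. The solution has three steps.
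\begin{itemize}
\item We find coordinates $X,Y$ on the curve in which series in $x,s$ are easily told apart from series in $y,s$ (Lemma~\ref{lem:coord}).
\item We use them to build a linear form that evaluates the former at one point and the latter at another (Lemma~\ref{lem:form}).
\item We apply this form to the functional equation (Lemma~\ref{lem:R0}).
\end{itemize}

\subsection{Coordinates on the kernel curve}

Let $\tau=s+8s^2+\cdots$ be the power series defined by $s=\tau(1-4\tau)^2$. Put
\[
\eta=\tau(1-6\tau),\qquad \sigma=\tau(1-3\tau)^3,
\]
and
\begin{align*}
C(x)&=s+\eta x+x^2-x^3,\\
M(x)&=x^2-2\tau x-\tau(1-4\tau),\\
\Delta(x)&=(1-4\tau)^2-2(1-2\tau)x+x^2 .
\end{align*}
(The origin of these expressions is explained in Section~\ref{sec:origin}.) Then
\begin{equation}\label{eq:identity}
C(x)^2-4\sigma x^2=M(x)^2\Delta(x),
\end{equation}
since both sides expand to
\begin{multline*}
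x^6-2x^5+(1-2\tau+12\tau^2)x^4+4\tau^2(1-8\tau)x^3-\tau(2-21\tau+88\tau^2-144\tau^3)x^2\\
+2\tau^2(1-6\tau)(1-4\tau)^2x+\tau^2(1-4\tau)^4 .
\end{multline*}
Taking the square root with constant term $1$, define
\begin{equation}\label{eq:xi}
\xi(x)=\frac{C(x)+M(x)\sqrt{\Delta(x)}}{2x}.
\end{equation}
The numerator vanishes at $x=0$, so $\xi$ is an algebraic series in $\mathbb{Q}[[x,s]]$. By~\eqref{eq:identity},
\begin{equation}\label{eq:quad}
x\,\xi(x)^2-C(x)\,\xi(x)+\sigma x=0 .
\end{equation}
Setting $x=0$ in~\eqref{eq:quad} gives $\xi(0)=0$, and setting $s=0$ in~\eqref{eq:xi} gives $x-x^2$. Hence $\xi(x)/x$, like $\sigma/s$, is a power series with constant term $1$.

On the curve we write $X=\xi(x)$ and $Y=\xi(y)$. Since $(X,Y)=(x,y)$ and $(\xi,\sigma)=(x,s)$ up to terms of higher degree, both pairs are formal changes of variables:
\[
\KK[[x,y]]=\KK[[X,Y]],\qquad \KK[[x,s]]=\KK[[\xi,\sigma]] .
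\]

\begin{lemma}\label{lem:coord}
On the curve,
\begin{equation}\label{eq:XY}
XY=\sigma\qquad\text{and}\qquad xy=(x-x^2-X)+(y-y^2-Y)+\eta .
\end{equation}
Moreover, if $F\in\KK[[x,s]]$ and $G\in\KK[[y,s]]$ satisfy $F(x)=G(y)$ on the curve, then both belong to $\KK[[s]]$.
\end{lemma}

\begin{proof}
Let $J=xy+yz+zx=x+y-x^2-y^2-xy$. On the curve,
\[
C(x)/x=yz+\eta+x(y+z)=J+\eta,
\]
and by symmetry $C(y)/y=J+\eta$ too. By~\eqref{eq:quad}, both $X$ and $Y$ are roots of $T^2-(J+\eta)T+\sigma$. They are distinct, so $XY=\sigma$ and $X+Y=J+\eta$. This is~\eqref{eq:XY}.

Now write $F=\sum F_{m,n}\sigma^m\xi(x)^n$ and $G=\sum G_{m,n}\sigma^m\xi(y)^n$. On the curve these become $\sum F_{m,n}X^{m+n}Y^m$ and $\sum G_{m,n}X^mY^{m+n}$. They can be equal only if $F_{m,n}=G_{m,n}=0$ for all $n>0$.
\end{proof}

\subsection{A linear form}

Let $P_\alpha(x)=\alpha x^2-\alpha(1-\alpha)x+s$, and define $P_\beta$ likewise. On the curve,
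\begin{equation}\label{eq:P}
P_\alpha(x)=x(\alpha-y)(\alpha-z),\qquad P_\beta(y)=y(\beta-x)(\beta-z).
\end{equation}
These two quadratics have the roots
\[
u=\frac{1-\sqrt{1-4a^2s/\alpha}}{2a},\qquad v=\frac{1-\sqrt{1-4b^2s/\beta}}{2b}
\]
respectively. Both lie in $s\KK[[s]]$, so $A=\xi(u)/\sigma$ and $B=\xi(v)/\sigma$ are algebraic series in $\KK[[s]]$.

For a series in $\KK[[x,y]]=\KK[[X,Y]]$ put $\Diag\big(\sum h_{m,n}X^mY^n\big)=\sum h_{n,n}\sigma^n\in\KK[[s]]$. Define $\Lambda:\KK[[x,y]]\to\KK[[s]]$ by
\begin{equation}\label{eq:Lambda}
\Lambda(H)=\Diag(HW),\qquad\text{where}\quad W=\frac1{1-AY}+\frac1{1-BX}-1
\end{equation}
is taken on the curve. Note that $H$ and $\Lambda(H)$ have the same constant term.

\begin{lemma}\label{lem:form}
The map $\Lambda$ is $\KK[[s]]$-linear. For all $F\in\KK[[x,s]]$ and $G\in\KK[[y,s]]$,
\[
\Lambda\big(F(x)+G(y)\big)=F(u)+G(v).
\]
\end{lemma}

\begin{proof}
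On the curve a series in $s$ is a series in $XY$, so it can be pulled out of $\Diag$. This gives linearity. It also gives $\Lambda(X^n)=(A\sigma)^n=\xi(u)^n$ for $n\geq0$, because $W=1+\sum_{k\geq1}(A^kY^k+B^kX^k)$. Writing $F(x)=\sum_n f_n(s)\xi(x)^n$, we obtain $\Lambda(F(x))=\sum_n f_n(s)\xi(u)^n=F(u)$. The argument for $G$ is the same.
\end{proof}

\subsection{The algebraic solution}

Multiply~\eqref{eq:fe} by
\[
N=(\alpha-y)(\beta-x).
\]
By~\eqref{eq:P}, on the curve this gives
\begin{equation}\label{eq:sep}
(\beta-x)P_\alpha(x)R_1(x)+(\alpha-y)P_\beta(y)R_2(y)=N(z-\gamma)R_0-Nx^iy^j .
\end{equation}

\begin{lemma}\label{lem:R0}
For every starting point $(i,j)$,
\begin{equation}\label{eq:R0}
R_0^{i,j}=\frac{\Lambda(Nx^iy^j)}{\Lambda\big(N(z-\gamma)\big)} .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Lambda$ to~\eqref{eq:sep}. The left side gives $0$ by Lemma~\ref{lem:form}, because $P_\alpha(u)=P_\beta(v)=0$. The denominator in~\eqref{eq:R0} has constant term $\alpha\beta/c\neq0$.
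\end{proof}

Call $H\in\KK[[x,y]]$ \emph{decoupled} if $H=F(x)+G(y)$ on the curve for some \emph{algebraic} series $F\in\KK[[x,s]]$ and $G\in\KK[[y,s]]$. In that case $\Lambda(H)=F(u)+G(v)$ is algebraic. By~\eqref{eq:XY} the monomial $xy$ is decoupled, and hence so is every polynomial in $x,y$ of total degree at most two. On the curve $Nz=s+(\alpha\beta-\alpha x-\beta y)z$, and therefore
\begin{equation}\label{eq:dec}
N\text{ and }Nz\text{ are decoupled.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rev} for indeterminate weights]
Take $i=j=0$. By~\eqref{eq:R0} and~\eqref{eq:dec}, the series $R_0$ is algebraic. So the right side of~\eqref{eq:sep} is decoupled, say equal to $F(x)+G(y)$. Then, on the curve,
\[
(\beta-x)P_\alpha(x)R_1(x)-F(x)=G(y)-(\alpha-y)P_\beta(y)R_2(y).
\]
By Lemma~\ref{lem:coord}, the left side does not depend on $x$ and the right side does not depend on $y$. Evaluating them at $x=u$ and $y=v$ gives
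\[
R_1(x)=\frac{F(x)-F(u)}{(\beta-x)P_\alpha(x)},\qquad
R_2(y)=\frac{G(y)-G(v)}{(\alpha-y)P_\beta(y)} .
\]
Thus $R_1$ and $R_2$ are algebraic. By~\eqref{eq:fe} so is $R_3$, and by~\eqref{eq:toRev} so is $\Qr$.
\end{proof}

\section{Kreweras walks}\label{sec:kre}

\subsection{The D-finite solution}

No new equation is needed. Summing~\eqref{eq:R0} over all starting points as in~\eqref{eq:toKre} gives, with $s=t^3$,
\begin{equation}\label{eq:kre}
c\,\Qk(t;tp,tq)=\frac{1}{\Lambda\big(N(z-\gamma)\big)}\,
\Diag\left(\frac{NW}{(1-px)(1-qy)}\right),
\end{equation}
where $\Diag$ acts on $X$ and $Y$ only.

\begin{proof}[Proof of Theorem~\ref{thm:kre} for indeterminate weights]
The series inside $\Diag$ is algebraic over $\KK(x,y,p,q)$. Now $X$ and $Y$ are algebraic over $\KK(x,y)$, and they are algebraically independent, being formal coordinates. So $x$ and $y$ are algebraic over $\KK(X,Y)$, and the series inside $\Diag$ is an algebraic series in $X,Y,p,q$. By (C2) and (C3), its diagonal is D-finite in $\sigma,p,q$.

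Both $\sigma$ and, by~\eqref{eq:dec}, the factor in front of $\Diag$ are algebraic series in $t$. Hence $\Qk(t;tp,tq)$ is D-finite by (C2). Finally, the change of variables $(t,x,y)=(t,tp,tq)$ is birational. By the chain rule it identifies the spaces spanned by the derivatives of $\Qk(t;x,y)$ and of $\Qk(t;tp,tq)$, so $\Qk(t;x,y)$ is D-finite.
\end{proof}

\subsection{Special values of the weights}\label{sec:special}

All numerical weights are covered by one argument. Consider the algebraic equation for $\Qr$, or one of the three differential equations for $\Qk$. After clearing denominators, its coefficients lie in $\mathbb{C}[a,b,c,t,x,y]$ and are not all zero, and the equation holds in the integral domain $\mathbb{C}[a,b,c,x,y][[t]]$. Given $a_0\in\mathbb{C}$, divide by the largest power of $a-a_0$ that divides every coefficient, and then set $a=a_0$. The result is a non-trivial equation of the same kind for the specialised series. Repeating this for $b$ and $c$ completes the proofs of Theorems~\ref{thm:rev} and~\ref{thm:kre}. \qed

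\medskip
The same argument lets us give numerical values to $x$ or $y$, so the theorems also hold for walks that end at the origin, on an axis, or anywhere. It includes the case $c=0$, for which D-finiteness is left open in~\cite{BKV}.

\section{Discussion}\label{sec:disc}

\subsection{The origin of the coordinates}\label{sec:origin}

On the curve, $J=s/x+x-x^2$. As a function of $x$, this has two critical values that vanish at $s=0$, and $\eta$ and $\sigma$ were chosen so that these values are $-\eta\pm2\sqrt\sigma$. The two critical points are the roots of $M$, which accounts for the square in~\eqref{eq:identity}. Equation~\eqref{eq:quad} is then the Joukowski substitution $J+\eta=\xi+\sigma/\xi$. None of this involves the weights, which enter $\Lambda$ only through $u$ and $v$.

\subsection{Walks returning to the origin}

The excursion series of the two models fits in a few lines. Put
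\[
\lambda=\Lambda(xy)=u-u^2-\xi(u)+v-v^2-\xi(v)+\eta .
\]
Since $c(z-\gamma)=1-c(x+y)$, formula~\eqref{eq:R0} gives $\Qr(t;0,0)=\Qk(t;0,0)=1/(1-cI)$ at $s=t^3$, where
\[
I=\frac{\Lambda\big(N(x+y)\big)}{\Lambda(N)}
=\frac{\alpha\beta(u+v)-\alpha u^2-\beta v^2+(1-\alpha-\beta)\lambda-s}{\alpha\beta-\alpha u-\beta v+\lambda}.
\]
The expansion begins
\[
I=(a+b)s+\big(a^3+b^3+2(a^2+ab+b^2+a+b)\big)s^2+\cdots,
\]
which agrees with a direct count of the first returns of lengths $3$ and $6$.

\subsection{Kreweras walks with a free endpoint}

Although $\Qk(t;x,y)$ is transcendental for generic weights, the authors of~\cite{BKV} report experimental evidence that $\Qk(t;1,1)$ is algebraic. Formula~\eqref{eq:kre} confirms this.

\begin{corollary}
For all $a,b,c$, the series $\Qk(t;x,x)$, and hence $\Qk(t;1,1)$, is algebraic.
\end{corollary}

\begin{proof}
Allow the algebraic series $F$ and $G$ in the definition of ``decoupled'' to depend on $p$ as well. By~\eqref{eq:kre} and Section~\ref{sec:special}, it is enough to show that $N/\big((1-px)(1-py)\big)$ is decoupled. On the curve $J=X+Y-\eta$, so
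\[
(1-px)(1-py)(1-pz)=1-p+p^2(X+Y-\eta)-p^3s=E\,(1-\kappa X)(1-\kappa Y).
\]
Here $E\in\mathbb{Q}[[p,s]]$ is the solution with constant term $1$ of $E+p^4\sigma/E=1-p-p^2\eta-p^3s$, and $\kappa=-p^2/E$. Both are algebraic. As $N(1-pz)$ is decoupled by~\eqref{eq:dec}, it remains to show that division by $1-\kappa Y$, and symmetrically by $1-\kappa X$, preserves decoupled series. This is clear for the summand $G(y)$. Write the other summand as $F(x)=f(X)$, where $f$ is algebraic. Since $XY=\sigma$,
\[
\frac{f(X)}{1-\kappa Y}=\frac{Xf(X)-\kappa\sigma f(\kappa\sigma)}{X-\kappa\sigma}+f(\kappa\sigma)\,\frac{\kappa Y}{1-\kappa Y}.
\]
The first term is an algebraic power series in $x,s,p$, and the second is one in $y,s,p$.
\end{proof}

\section{Conclusion}

The interacting Kreweras and reverse Kreweras models are both solved by formula~\eqref{eq:R0}. For the reverse model, $\Lambda$ is applied only to $N$ and $Nz$, which decouple, and the answer is algebraic. For the forward model it is applied to every $Nx^iy^j$, and the answer is a diagonal of an algebraic series, hence D-finite. It would be interesting to know whether similar coordinates can solve the double Kreweras and Gessel models with boundary weights.

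\end{document}
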